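# Cutoff-independent binding of the double-charm heptaquark $DD^*N$ below its two-body thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double-charm heptaquarks $DD^*N$ with $I(J^P)=\frac12(\frac12^+)$ and $\frac12(\frac32^+)$ have been predicted in a one-boson-exchange model and in the fixed center approximation. We prove that, for a class of local potentials of arbitrary range, their binding follows from the two-body masses alone. Let $B_1$ and $B_2$ be the binding energies of an isovector $DN$ state and an isoscalar $D^*N$ state. For attractive forces, the three-body energy lies below the $D$–$(D^*N)$ threshold whenever $B_1>B_2/16$. If $B_1\le B_2/16$, no positive separation energy can be guaranteed. The proof also allows a limited repulsion. If $\Sigma_c(2800)$, $\Lambda_c(2940)$, and $\Lambda_c(2910)$ are the pair states, both heptaquarks are bound for central forces. With attractive forces their masses are below 4804.4 and 4780.3 MeV, within 0.5 MeV of the best limits that $B_1$ and $B_2$ can give.

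## I. Introduction

Many hadrons found in the last twenty years lie close to a two-hadron threshold and may be molecules. The forces that bind such pairs may also bind three hadrons, so three-body states offer a test of the molecular picture [1].

The $DD^*N$ system has a molecular candidate in each pair: $T_{cc}^+$ in $DD^*$ [2], $\Sigma_c(2800)$ in $DN$ [3], and $\Lambda_c(2940)$ in $D^*N$ [4]. An analysis of $\Lambda_b\to\pi^-pD^0$ data supports a shallow isovector $DN$ pole [5]. The $\Lambda_c(2910)$, for which Belle found evidence [6], has been proposed as the second $D^*N$ spin state [7].

Luo, Geng, and Liu [8] studied $DD^*N$ with one-boson-exchange (OBE) potentials and found $I=\frac12$ solutions below the three-particle threshold for cutoffs near 1 GeV. However, a bound pair with a distant spectator also has negative energy. The pair thresholds are not given in Ref. [8], and wherever radii are listed, two of the three exceed 6 fm. Stability against two-body breakup was therefore left open. Montesinos *et al.* [9] later obtained states 50–70 MeV below the $D\Lambda_c^*$ thresholds. They used the fixed center approximation (FCA), which freezes one pair and has no controlled error.

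Known general inequalities do not settle the question. Those of Hall and Post bound the energy from below [10], and that of Bruch and Sawada concerns identical bosons [11]. A product of two pair wave functions in the coordinates of Hughes and Eckart [12] proves binding when the forces are attractive and isospin independent. Here the two pairs cannot both have their preferred isospin, and the cost of this mismatch in a product state diverges as the ranges shrink.

In this work we show that the recoil of the nucleon compensates the mismatch at high momenta. This yields a proof of binding, with mass limits, that needs no cutoff and no approximation to the three-body dynamics. We also show that these limits are nearly optimal.

Section II sets out the Hamiltonian and two lemmas. Section III contains the theorems and the mass limits. Section IV examines their sensitivity to the input, and Sec. V is a summary.

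## II. Formalism

We take $m_D=1867$, $m_{D^*}=2009$, and $m_N=939$ MeV. As in Ref. [8], we assume isospin symmetry and neglect widths and three-body forces. Only the $DD^*N$ channel is kept.

Call the $D$ meson 1 and the $D^*$ meson 2. Let $\mathbf r_i$ be the position of meson $i$ relative to the nucleon, $\mathbf k_i$ the conjugate momentum, and $\mu_i$ the reduced mass. Let $\mu_3$ be the $DD^*$ reduced mass. The Hamiltonian is

$$H=\varepsilon_1+\varepsilon_2+R+V_1(\mathbf r_1)+V_2(\mathbf r_2)+V_3(\mathbf r_1-\mathbf r_2),\tag{1}$$

with $\varepsilon_i=k_i^2/2\mu_i$ and the recoil term $R=\mathbf k_1\cdot\mathbf k_2/m_N$. On averaging over the direction of $\mathbf k_1$, odd powers of $R$ vanish and

$$\overline{R^2}=\sigma\,\varepsilon_1\varepsilon_2,\qquad \sigma=\frac{4\mu_1\mu_2}{3m_N^2}=0.6046>\frac35 .\tag{2}$$

For $I=\frac12$ and fixed $I_3$, the isospin space is two dimensional. Let $e$ and $f$ be the unit vectors in which the pair $2N$ has isospin 0 and 1, respectively. With suitable phases, the pairs $1N$ and $12$ have isospin 1 in the states

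$$u=\tfrac{\sqrt3}{2}e+\tfrac12 f\qquad\text{and}\qquad n=\tfrac{\sqrt3}{2}e-\tfrac12 f .\tag{3}$$

The potentials are local and bounded, vanish at infinity, and conserve angular momentum, parity, and isospin. We assume that the following holds for some $\kappa$ with $0\le\kappa\le\frac15$.

- **(a)** $V_1$ is central, and $V_1\le0$ for both isospins. Its isovector part has a ground state $\phi_1$ of energy $-B_1<0$.
- **(b)** $V_2$ has an isoscalar bound state $\phi_2$ with spin-parity $J^-$ and energy $-B_2$. For both isospins, $V_2\le\kappa\varepsilon_2$ as an operator. Spin-spin and tensor terms are allowed.
- **(c)** $V_3\le0$ for isospin 0, and $V_3\le W(r)$ for isospin 1, where $0\le W\le\kappa k^2/2\mu_3$ as a two-body operator.

Thus $\kappa$ measures the repulsion, and purely attractive forces have $\kappa=0$. By Bargmann's bound [13], $0\le W\le\kappa k^2/2\mu$ holds for any $W(r)\geq0$ with

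$$2\mu\int_0^\infty rW(r)\,dr\le\kappa .\tag{4}$$

Let $-B_3$ be the bottom of the spectrum of $H$ for $I(J^P)=\frac12(J^+)$. If all forces are central (spin-spin terms included), the total spin is conserved and we also fix it to be $J$. The separation energy is

$$\Delta=B_3-B_2 .$$

By the Hunziker–van Winter–Zhislin theorem [13], the continuum starts at the lowest pair energy. Hence, if $\phi_2$ is the deepest pair state, $\Delta>0$ implies a normalizable state below every breakup threshold of $H$. For central forces, only pair states compatible with the total spin count.

We normalize $\phi_1$ and $\phi_2$ and write

$$\langle A\rangle=\int d^3k_1\,d^3k_2\,|\phi_1(\mathbf k_1)|^2|\phi_2(\mathbf k_2)|^2A ,$$

$$x=\varepsilon_1+B_1,\qquad h(a)=\Big\langle\frac{x^2}{\varepsilon_1+a}\Big\rangle .\tag{5}$$

**Lemma 1.** Let $a_j>0$, $p_j\ge0$, and $\sum_jp_j=1$. If $\sum_jp_j\sqrt{a_j}<\sqrt{B_1}$, then $\sum_jp_jh(a_j)>h(B_1)$.

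*Proof.* The ground state $\phi_1(\mathbf r)$ is positive and spherically symmetric. By the Schrödinger equation, $x\phi_1$ is the Fourier transform of $g=-V_1^{I=1}\phi_1\ge0$. Therefore

$$h(a)=\frac{\mu_1}{2\pi}\int d^3r\,d^3r'\,g(\mathbf r)g(\mathbf r')\,\frac{e^{-\sqrt{2\mu_1a}\,|\mathbf r-\mathbf r'|}}{|\mathbf r-\mathbf r'|}.$$

This is convex and strictly decreasing in $\sqrt a$, so Jensen's inequality gives the claim. ∎

**Lemma 2.** As an operator on three-body states,

$$W(|\mathbf r_1-\mathbf r_2|)\le\omega\equiv\frac{9\kappa\,\varepsilon_1\varepsilon_2}{4\varepsilon_1+9\varepsilon_2}\le\kappa\varepsilon_1 .\tag{6}$$

*Proof.* Apply (c) in one coordinate with the other held fixed. Since $\mu_i/\mu_3<0.67<\frac9{13}$, we have $W\le\frac9{13}\kappa\varepsilon_i$ for $i=1,2$. Split any state as $\psi=\psi_1+\psi_2$, where

$$\psi_1=\frac{9\varepsilon_2}{4\varepsilon_1+9\varepsilon_2}\psi,\qquad\psi_2=\frac{4\varepsilon_1}{4\varepsilon_1+9\varepsilon_2}\psi .$$

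Because $W\ge0$, the Cauchy–Schwarz inequality gives

$$\begin{aligned}(\psi,W\psi)&\le\tfrac{13}9(\psi_1,W\psi_1)+\tfrac{13}4(\psi_2,W\psi_2)\\&\le\kappa(\psi_1,\varepsilon_1\psi_1)+\tfrac94\kappa(\psi_2,\varepsilon_2\psi_2)=(\psi,\omega\psi).\qquad∎\end{aligned}$$

## III. Analytical results

For $\delta>0$ define

$$\alpha=\frac{(1+\kappa)\delta}{4B_2},\qquad\beta=\frac{\kappa}{16}\Big(9+\frac{4\delta}{B_2}\Big),$$

$$F(\delta)=\Big(\frac34-\alpha-\beta\Big)\sqrt\delta+\Big(\frac14+\alpha\Big)\sqrt{\delta+B_2}+\beta\sqrt{\delta+\tfrac{9}{25}B_2}\,.\tag{7}$$

**Theorem 1.** Assume (a)–(c).

(i) If $0<\delta\le B_2$ and $F(\delta)<\sqrt{B_1}$, then $\Delta>\delta$.

(ii) In particular, $\Delta>0$ whenever

$$B_1>\Big(\frac14+\frac{27}{80}\kappa\Big)^2B_2 .\tag{8}$$

(iii) If $\kappa=0$ and $B_2/4<B_1\le B_2$, then

$$B_3>B_1+\tfrac34B_2 .\tag{9}$$

*Proof.* We construct a state $\Psi$ for which $\mathcal E=(\Psi,[H+B_2+\delta]\Psi)$ is negative. Steps 1–3 hold for every $\delta>0$.

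*Step 1: trial function.* Put

$$w=\varepsilon_1+\delta,\qquad z=w+B_2,\qquad y=z+\varepsilon_2,$$

so that $\varepsilon_1<w<z\le y$. In momentum space take

$$\Psi=\phi_1\phi_2\,x\,(1-\xi)\,v,\qquad v=\frac{\sqrt3}{2w}e+\frac1{2y}f,\qquad\xi=\frac{R}{(1+\kappa)y}.\tag{10}$$

The isospin vector $v$ turns toward $u$ at large $k_1$ and toward $e$ at large $k_2$. Each pair thus has its preferred isospin at short distance. The factor $x(1-\xi)v$ is bounded and invariant under rotations and parity, so $\Psi$ has finite kinetic energy and spin-parity $J^+$.

*Step 2: energy.* Write

$$H+B_2+\delta=V_1+K+w+R+V_3,\qquad K=\varepsilon_2+V_2+B_2 .$$

Terms odd in $R$ drop out of all averages, since $\phi_1$ is spherically symmetric.

The state $\Phi=\phi_1\phi_2u$ satisfies $V_1\Phi=-x\Phi$. Expanding $(\Psi-\Phi,V_1[\Psi-\Phi])\le0$ gives

$$(\Psi,V_1\Psi)\le\langle x-2x^2G\rangle,\qquad G=u\cdot v=\frac3{4w}+\frac1{4y}.\tag{11}$$

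This step is a variational form of the unitary pole approximation [14].

The operator $K$ annihilates $\phi_1\phi_2\,x\frac{\sqrt3}{2w}e$, because $x/w$ does not depend on $\mathbf k_2$. We subtract this state from $\Psi$ and then use (b):

$$(\Psi,K\Psi)\le\Big\langle x^2\big[(1+\kappa)\varepsilon_2+B_2\big]\Big(\frac1{4y^2}+\xi^2|v|^2\Big)\Big\rangle.\tag{12}$$

Direct evaluation and Lemma 2 give

$$(\Psi,[w+R]\Psi)=\big\langle x^2|v|^2\,[\,w(1+\xi^2)-2R\xi\,]\big\rangle,\tag{13}$$

$$(\Psi,V_3\Psi)\le\big\langle x^2\,[\,\omega(n\cdot v)^2+\kappa\varepsilon_1\xi^2|v|^2\,]\big\rangle.\tag{14}$$

The terms of Eqs. (12)–(14) that contain $\xi$ add up to $x^2|v|^2$ times

$$(y+\kappa\varepsilon_1+\kappa\varepsilon_2)\xi^2-2R\xi\le-\frac{R^2}{(1+\kappa)y}.$$

By Eq. (2) and $\kappa\le\frac15$, the angular average of the right side is at most $-\varepsilon_1\varepsilon_2/2y$. This is the recoil gain.

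The other terms of Eqs. (12) and (13) add up to $x^2(G+\kappa\varepsilon_2/4y^2)$. Using $1/y=1/z-\varepsilon_2/zy$, we obtain

$$\mathcal E\le\Big\langle x^2\Big(\frac1x-\frac3{4w}-\frac1{4z}+X\Big)\Big\rangle,\tag{15}$$

where

$$X=\frac{\varepsilon_2}{4y}\Big(\frac1z+\frac\kappa y-\frac{3\varepsilon_1}{2w^2}-\frac{\varepsilon_1}{2y^2}\Big)+\omega\,\frac{(3y-w)^2}{16w^2y^2}.$$

*Step 3: a bound on $X$ that is independent of $\varepsilon_2$.* Since $w\le y$,

$$(3y-w)^2\le y(9y-5w)=y\,(4\varepsilon_1+9\varepsilon_2+9B_2+4\delta).$$

Hence

$$X\le\frac{\varepsilon_2}{4y}\,Q+\frac{9\beta B_2\,\varepsilon_1\varepsilon_2}{w^2y\,(4\varepsilon_1+9\varepsilon_2)},\tag{16}$$

$$Q=\frac1z+\frac\kappa y-\Big(\frac32-\frac{9\kappa}4\Big)\frac{\varepsilon_1}{w^2}-\frac{\varepsilon_1}{2y^2}.\tag{17}$$

To bound $Q$, note that $\frac32-\frac94\kappa\ge1+\frac1{20}$, that $1/w^2\ge1/wz$, and that

$$\frac1{20w^2}+\frac1{2y^2}\ge\frac1{\sqrt{10}\,wy}\ge\frac{\kappa}{wy}.$$

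These give

$$Q\le\Big(1-\frac{\varepsilon_1}{w}\Big)\Big(\frac1z+\frac\kappa y\Big)\le\frac{(1+\kappa)\delta}{wz}.$$

As $\varepsilon_2\le y$, the first term of Eq. (16) is at most $\alpha(1/w-1/z)$.

For the second term, the Cauchy–Schwarz inequality gives

$$(z+\varepsilon_2)(9\varepsilon_2+4\varepsilon_1)\ge\varepsilon_2(3\sqrt z+2\sqrt{\varepsilon_1})^2\ge\varepsilon_2(9z+16\varepsilon_1).$$

Also $\varepsilon_1/(9z+16\varepsilon_1)\le w/(9z+16w)$. The second term is therefore at most $9\beta B_2/[w(25w+9B_2)]$. Altogether,

$$X\le\alpha\Big(\frac1w-\frac1z\Big)+\beta\Big(\frac1w-\frac1{w+\frac9{25}B_2}\Big).\tag{18}$$

*Step 4: conclusion.* Equations (15) and (18) give

$$\mathcal E\le h(B_1)-\big(\tfrac34-\alpha-\beta\big)h(\delta)-\big(\tfrac14+\alpha\big)h(\delta+B_2)-\beta\,h\big(\delta+\tfrac9{25}B_2\big).$$

For $\delta\le B_2$ we have $\alpha\le\frac3{10}$ and $\beta\le\frac{13}{80}$. The three weights are then nonnegative and sum to one, so Lemma 1 proves (i). Taking $\delta$ small proves (ii).

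For (iii), take $\delta=B_1-B_2/4$. Then $4x=3w+z$, and

$$\frac1x-\frac3{4w}-\frac1{4z}=-\frac{3B_2^2}{16\,xwz}.$$

For $\kappa=0$, Eq. (17) gives

$$Q\le\frac1z-\frac{\varepsilon_1}{w^2}=\frac{\delta^2-(B_2-\delta)\varepsilon_1}{zw^2}\le\frac{\delta^2}{zw^2}.$$

Therefore

$$\mathcal E\le\Big\langle\frac{x}{4wz}\Big(\frac{\delta^2x}{w}-\frac34B_2^2\Big)\Big\rangle .$$

This is negative, because $\delta^2x/w<\delta B_1\le\frac34B_2^2$ for $\varepsilon_1>0$. ∎

We next ask how much more the two binding energies could imply. Let $p$ be the squared overlap of the isospin vectors of the two pair states. Above, $p=|u\cdot e|^2=\frac34$, while two isoscalar pairs have $p=\frac14$. Define

$$\delta_*=\inf\big\{\delta>0:\ p\sqrt\delta+(1-p)\sqrt{\delta+B_2}>\sqrt{B_1}\big\}.\tag{19}$$

**Theorem 2.** Fix $B_1$ and $B_2$. Let $V_3=0$, and let $V_1$ and $V_2$ range over attractive square wells with these ground-state binding energies.

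(i) For every $\delta>\delta_*$, there are wells with $\Delta\le\delta$.

(ii) For $p=\frac34$, there are wells with arbitrarily large $\Delta$.

*Proof.* (i) Choose $0<\eta<\delta$ so small that

$$p\sqrt{\delta-\eta}+(1-p)\sqrt{\delta+B_2}>\sqrt{B_1}.\tag{20}$$

Let $P_1$ and $P_2$ project on the isospin vectors of the two pair states. Take $V_2$ to be a well of depth $B_2+\eta$ times $P_2$, with its radius adjusted to give $B_2$. Take $V_1=-U(r_1)P_1$, a well of radius $b$ with its depth adjusted to give $B_1$.

Drop the kinetic energy of meson 2 relative to the pair $1N$, and use $V_2\ge-(B_2+\eta)P_2$. Then

$$H+B_2+\delta\ge\frac{k^2}{2\mu_1}+B_2+\delta-(B_2+\eta)P_2-UP_1 ,$$

where $\mathbf k$ is the Jacobi momentum of the pair $1N$. By the Birman–Schwinger principle [13], the right side is nonnegative if the kernel

$$\frac{\mu_1\sqrt{U(r)U(r')}}{2\pi s}\Big[p\,e^{-\sqrt{2\mu_1(\delta-\eta)}\,s}+(1-p)\,e^{-\sqrt{2\mu_1(\delta+B_2)}\,s}\Big]$$

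has norm at most one. Here $s=|\mathbf r-\mathbf r'|\le2b$.

By Eq. (20), the bracket is at most $e^{-\sqrt{2\mu_1B_1}\,s}$ when $b$ is small. With this exponential in place of the bracket the norm is exactly one, since $-B_1$ is the ground-state energy. Both kernels are pointwise nonnegative, which proves (i).

(ii) Fix any $\delta>0$. For $\kappa=0$, Eqs. (16) and (17) give

$$X\le\frac{\delta}{4wz}-\frac{\varepsilon_1\varepsilon_2}{8w^2y}.$$

Thus $\mathcal E\le C-\langle x^2\varepsilon_1\varepsilon_2/8w^2y\rangle$, where $C$ depends only on $B_1$, $B_2$, and $\delta$.

As both radii shrink, $|\phi_i|^2$ tends pointwise to $\gamma_i/[\pi^2(k_i^2+\gamma_i^2)^2]$, with $\gamma_i^2=2\mu_iB_i$. For these limiting densities the average diverges logarithmically. By Fatou's lemma, $\mathcal E<0$ for small enough radii. ∎

Part (ii) is the Thomas collapse [15]. For $p=\frac34$, $\delta_*$ vanishes exactly when $B_1\le B_2/16$. In this sense Eq. (8) is optimal at $\kappa=0$.

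We now insert the masses. The $\Lambda_c(2940)$ at 2939.6 MeV and the $\Lambda_c(2910)$ at 2913.8 MeV [16] give $B_2=8.4$ and 34.2 MeV. We assign them $J^P=\frac32^-$ and $\frac12^-$. The opposite choice only exchanges the heptaquark spins.

The isovector $DN$ pole at $2801.8^{+1.0}_{-4.0}$ MeV [5] lies $B_1=4.2$ MeV below the isospin-averaged threshold. The nominal mass 2800 MeV gives $B_1=6.0$ MeV. The $T_{cc}$ is bound by only about 1 MeV, so it does not set the lowest threshold. Table I lists the results.

**Table I.** Guaranteed separation energies ($\Delta>\delta$) and the ceiling $\delta_*$ on any such guarantee, in MeV. The values of $\delta$ are rounded down and those of $\delta_*$ up. The entry 3.9 follows from Eq. (9). For the others, $F(\delta)$ is shown in parentheses, to be compared with $\sqrt{4.2}=2.049$ or $\sqrt{6.0}=2.449$.

| $I(J^P)$ | Threshold | $B_1$ | $\delta$ for $\kappa=0$ | $\delta$ for $\kappa=\frac15$ | $\delta_*$ |
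|---|---|---|---|---|---|
| $\frac12(\frac32^+)$ | $D\Lambda_c(2940)$, 4806.6 | 4.2 | 2.2 (2.042) | 1.8 (2.029) | 2.7 |
| | | 6.0 | 3.9 | 3.1 (2.442) | 4.4 |
| $\frac12(\frac12^+)$ | $D\Lambda_c(2910)$, 4780.8 | 4.2 | 0.54 (2.045) | 0.08 (2.044) | 0.59 |
| | | 6.0 | 1.4 (2.428) | 0.69 (2.445) | 1.7 |

We draw three conclusions.

1. If there are no deeper pair states, both heptaquarks are true three-body bound states for all central forces obeying (a)–(c). For $B_1=4.2$ MeV and $\kappa=0$,
$$M_{3/2^+}<4804.4\ \text{MeV},\qquad M_{1/2^+}<4780.3\ \text{MeV}.\tag{21}$$
With tensor forces obeying (b) and (c), the state built on the deepest $\Lambda_c^*$ remains bound. The upper one can then decay to $D\Lambda_c(2910)$ in a $D$ wave.

2. The entries are worst cases over all ranges, and the actual binding may be much larger. By Theorem 2(ii), $B_1$ and $B_2$ give no lower limit on the mass.

3. The main calculation of Ref. [9] uses only isoscalar pairs, with $\Lambda_c(2765)$ as a $DN$ state bound by 39.4 MeV. Apply Theorem 2(i) with meson 2 the $D$, $p=\frac14$, $B_2=39.4$ MeV, and $B_1\le34.2$ MeV. This gives $\delta_*<7.8$ MeV. A wide well of depth below 1.5 MeV binds the $T_{cc}$ and lowers the energy by at most that depth. There are thus attractive potentials with the same pair ground-state masses and no three-body state below 4766 MeV. The FCA masses, 4707–4761 MeV, therefore do not follow from the pair masses alone.

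The decay modes listed in Ref. [8], such as $DDp$ and $\Lambda_cD^{(*)}$, remain suitable for searches. Equation (21) directs such searches to the region below the $D\Lambda_c^*$ thresholds.

## IV. Sensitivities of the bound states to the two-body input

1. *The $\Sigma_c(2800)$ mass.* For $\kappa=0$, Eq. (8) holds if $B_1>0.53$ MeV for $J=\frac32$ and $B_1>2.14$ MeV for $J=\frac12$. The whole interval $3.2\le B_1\le8.2$ MeV from Ref. [5] satisfies both conditions. For $\kappa=\frac15$ the limits become 0.85 and 3.45 MeV.

2. *Size of the repulsion.* The monopole-regulated Yukawa function $Y_m$ of Ref. [8] obeys
$$\int_0^\infty rY_m\,dr=\frac1{4\pi}\Big(\frac1m-\frac1\Lambda-\frac{\Lambda^2-m^2}{2\Lambda^3}\Big).\tag{22}$$
The direct isovector $DD^*$ repulsion of that model is $6.76\,(Y_\rho+Y_\omega)$. At $\Lambda=1$ GeV the left side of Eq. (4) is 0.19, before any attraction is subtracted. A repulsion of this size is covered by $\kappa=\frac15$.

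3. *Strong cores or tensor forces in the $\Lambda_c^*$.* The restriction on the isoscalar part of $V_2$ can be traded for one on $T_2=\langle\varepsilon_2\rangle$. Suppose $V_3\le0$ and $V_2^{I=1}\le0$, and set $\xi=0$ in Eq. (10). The state left after the subtraction in Eq. (12) is then purely isovector, so
$$\mathcal E\le h(B_1)-\tfrac34h(\delta)-\tfrac14\langle h(\delta+B_2+\varepsilon_2)\rangle .$$
Since $h(a)$ is convex in $a$, we may replace $\varepsilon_2$ by $T_2$. Lemma 1 then gives $\Delta>0$ for an arbitrary isoscalar potential, provided $B_2+T_2<16B_1$. For $\Lambda_c(2940)$ and $B_1=4.2$ MeV, it suffices that $T_2<58$ MeV.

4. *A deeper isoscalar $DN$ state.* If $\Lambda_c(2765)$ is a $DN$ molecule, the lowest threshold is $D^*\Lambda_c(2765)$, and Table I no longer proves stability. For central forces, however, Theorem 1 and its proof hold with $D$ and $D^*$ exchanged. Heavy-quark spin symmetry gives $V_{DN}=\frac13V_{D^*N}^{1/2}+\frac23V_{D^*N}^{3/2}$. Using the $\Sigma_c(2800)$ wave function as a trial state, we find an isovector $D^*N$ state bound by at least 4.2 MeV for at least one spin. Assume that the $D^*N$ force for this spin obeys (a) and that the $DN$ force obeys (b). Equation (8) then holds with $B_2=39.4$ MeV, even for $\kappa=\frac15$. At least one heptaquark thus lies below $D^*\Lambda_c(2765)$.

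5. *No isovector meson–nucleon state.* In this case Theorem 1 does not apply. The chiral interactions of Refs. [17, 18] do not bind isovector $DN$. Neither does the parameter set of Ref. [8] for $\Lambda\le1.3$ GeV. There the vector terms cancel for $m_\rho=m_\omega$, and Eq. (22) gives a Bargmann integral below 0.39 for $\sigma$ exchange, whereas binding requires more than 1. Our result therefore concerns the molecular picture that motivated Ref. [8], with the pair masses imposed, and does not cover its particular couplings. The $D^+p$ correlation function is purely isovector and can test this input [18].

## V. Summary

Earlier predictions of $DD^*N$ heptaquarks relied on a chosen cutoff or on a frozen cluster. We have proved that, under assumptions (a)–(c), an isovector $DN$ state and an isoscalar $D^*N$ state force three-body binding for any range of the forces. For attractive forces the condition is $B_1>B_2/16$, and no smaller ratio guarantees a positive separation energy. The observed masses satisfy this condition for both $I(J^P)=\frac12(\frac12^+)$ and $\frac12(\frac32^+)$, and they give the nearly optimal limits of Eq. (21).

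These statements concern a Hermitian Hamiltonian with pair forces. The guaranteed separation energies are smaller than the widths of the $\Lambda_c^*$ states, so a prediction of line shapes will require the open decay channels.
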